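\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\raggedbottom
\title[Lifting dihedral actions by tilting]
{A short proof of local lifting for dihedral groups of order $2p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$ and an algebraically closed field $k$ of
characteristic $p$. Kalita and Ray proved that faithful actions of the
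dihedral group of order $2p^2$ on $k[[z]]$ lift to characteristic zero,
and Hayashi extended this to order $2p^n$. Both arguments follow Swan
conductors along families of covers of a $p$-adic disk, and both rely on
the Oort conjecture for cyclic groups.

We give a short proof for every $n$ which needs neither ingredient.
Tilting and the Artin--Hasse exponential reduce the problem to a
congruence for power sums of Teichm\"uller representatives. We solve the
congruence one power of $p$ at a time, by counting dimensions in a space
of linear recurrences.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Fix an odd prime $p$ and an algebraically closed field $k$ of
characteristic $p$, with ring of Witt vectors $W(k)$. By a \emph{local
action} of a finite group we mean a faithful action on $k[[z]]$ by
$k$-automorphisms. If $R$ is a complete discrete valuation ring finite
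over $W(k)$, the action \emph{lifts over $R$} when it is the reduction of
an action on $R[[Z]]$ by $R$-automorphisms. An action on a smooth
projective curve lifts as soon as the local actions of its stabilizers do
\cite[Theorem~3.1]{ObusSurvey}. One would therefore like to know the
groups all of whose local actions lift.

Chinburg, Guralnick and Harbater \cite{CGH} showed that the only
candidates are the cyclic groups and the dihedral groups
\[
 D_{p^n}=\langle\sigma,\tau\mid
 \sigma^{p^n}=\tau^2=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle .
\]
The cyclic case is the Oort conjecture, settled by Obus and Wewers
\cite{OW} and Pop \cite{Pop}. The group $D_p$ was treated by Bouw and
Wewers \cite{BW}, the group $D_9$ by Obus \cite{Obus}, and the groups
$D_{25}$ and $D_{27}$ by Dang, Das, Karagiannis, Obus and Thatte
\cite{DDKOT}. Kalita and Ray \cite[Theorem~1.1]{KR} then obtained
$D_{p^2}$ for all odd $p$, and Hayashi \cite[Theorem~1.1]{Hayashi}
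obtained $D_{p^n}$ for all $n$.

The last two proofs share a framework. A deformation in characteristic
$p$, combined with the cyclic Oort conjecture, reduces to actions with
bounded ramification jumps. Starting from the lift of Bouw and Wewers,
one adds branch points and controls the reduction through Kato's Swan
conductor and the minimization of a radius. Kalita and Ray place the new
points by means of explicit differentials at two radii. Hayashi finds
them through a recurrence for the lengths of certain solution schemes.

\subsection{Main result}

The purpose of this paper is to prove the same theorem directly.

\begin{theorem}\label{thm-main}
For every $n\geq1$, each local $D_{p^n}$-action on $k[[z]]$ lifts over
some complete discrete valuation ring finite over $W(k)$.
\end{theorem}

The case $n=2$ is the main theorem of \cite{KR}, and Theorems~1.2
and~1.3 of that paper are special cases as well. Our argument is the same
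for all $n$ and all jumps, and it assumes no earlier lifting theorem.
Apart from commutative algebra, it uses classical facts on cyclic
extensions of $k((x))$, the integrality of the Artin--Hasse series, and
the basic properties of the tilt of an algebraically closed field.

As usual, the lift is given by an equation
\begin{equation}\label{eq-kummer}
 Y^{p^n}=G(T),\qquad
 G(T)=\prod_j\left(\frac{T+\lambda_j}{T-\lambda_j}\right)^{m_j}.
\end{equation}
We look for $\lambda_j$ close to $a_j^\sharp$, where $a_j$ lies in a
tilted field of characteristic $p$ containing $k((t))$. The given action
is encoded in a sequence $(c_q)$ in $W(k)$. In
Sections~\ref{sec-kummer} and~\ref{sec-proof} we show that
\eqref{eq-kummer} has the desired residue extension provided that, for
all odd $q$,
\begin{equation}\label{eq-intro}
 \sum_j m_j[a_j]^q\equiv([1+t]-1)\,b_q\pmod{p^n}
\end{equation}
for some Witt vector $b_q$ reducing to $c_q$. In
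Sections~\ref{sec-recurrences} and~\ref{sec-points} we solve
\eqref{eq-intro} with as few points as the different allows. The
exponents $m_j$ are not chosen in advance. Our unknowns are a sequence
and a linear recurrence that it satisfies, and the points and exponents
are read off afterwards.

Several ingredients have earlier sources. The form of \eqref{eq-kummer},
the induction along the cyclic tower and the use of power sums come from
\cite{OW,Obus}, and our equation \eqref{eq-cartier} is a relative of the
Cartier equation studied there. For exponents obtained from logarithmic
differentials, see also \cite{BW,BWZ}. Lifting solutions by a dimension
argument, with no condition on a Jacobian, is the idea of
\cite[Lemma~3.6]{KR}. Proposition~\ref{prop-reduction} is a version of
Hasse's construction of $p^n$-primary elements \cite{Hasse}, in the
spirit of Abrashkin's comparison of Kummer and Artin--Schreier--Witt
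theory \cite{Abrashkin}. Artin--Hasse exponentials have also entered the
lifting problem through the theories of Sekiguchi--Suwa and Matsuda; see
\cite{GM,DN}. The contribution of this paper is the reduction to
\eqref{eq-intro} and the solution of that congruence.

\section{Preliminaries}\label{sec-prelim}

We fix a local $D_{p^n}$-action and put $L=k((z))$. The field
$L^{\langle\sigma\rangle}$ is a tame quadratic extension of
$L^{D_{p^n}}$, so we may write these fields as $k((x))$ and $k((x^2))$,
with $\tau(x)=-x$. Let $u_1<\dots<u_n$ be the upper ramification jumps of
$L/k((x))$. On Witt vectors, $\varphi$ is the Frobenius, $V$ is the
Verschiebung and $[\,\cdot\,]$ is the Teichm\"uller map.

\subsection{The Witt equation and its coefficients}

A vector $f\in W_n(k((x)))$ defines a character $\chi_f$ of the absolute
Galois group of $k((x))$ with values in $\Z/p^n\Z$, namely
$\chi_f(g)=g\eta-\eta$, where $\varphi\eta-\eta=f$. Every continuous
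character arises in this way, from a vector which is unique modulo the
image of $\varphi-1$. Suppose that the coordinates $h_1,\dots,h_n$ of $f$
are polynomials in $x^{-1}$ involving only degrees prime to $p$. If
$h_1,\dots,h_i$ are not all zero, then $\chi_f\bmod p^i$ is ramified, and
its largest upper jump is
\begin{equation}\label{eq-jump}
 \max_{j\leq i}\,p^{i-j}\deg h_j ;
\end{equation}
see \cite[Theorem~1.1]{Garuti} or \cite[(2.1)]{Obus}. We shall use a
variant of this normal form, for which compare \cite{KW}.

\begin{lemma}\label{lem-witt}
There are elements $c_q\in W(k)$, indexed by the odd positive integers,
with the following properties.
\begin{enumerate}
\item One has $c_{pq}=p\,\varphi(c_q)$ for all $q$.
\item For $1\leq i\leq n$, the largest $q$ with $p^i\nmid c_q$ is $u_i$.
\item The field $L$ is cut out by $\chi_f$, where $f$ is the finite sum
\[
 f=\sum_{q\text{ odd},\ p\nmid q}\frac{2c_q}{q}\,[x^{-q}].
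\]
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo the image of $\varphi-1$, an element of $k((x))$ is a finite sum
of monomials $ax^{-q}$ with $q>0$ prime to $p$. Applying this to one
coordinate after another, we see that every Witt vector is congruent to a
finite sum of vectors
\[
 V^j[ax^{-q}]\equiv\varphi^jV^j[ax^{-q}]=p^j[a][x^{-q}].
\]
Thus $L$ is cut out by a finite sum $f=\sum_{p\nmid q}f_q[x^{-q}]$ with
$f_q\in W(k)$.

Consider any sum of this shape. If $f_q=\sum_jp^j[a_j]$, then
$f_q[x^{-q}]$ is congruent to $(a_0x^{-q},\dots,a_{n-1}x^{-q})$. By
\eqref{eq-jump}, its character modulo $p^i$ is trivial if $p^i\mid f_q$,
and otherwise has largest jump $qp^{i-1-v_p(f_q)}$. These numbers are
distinct for distinct $q$, so the largest of them is the largest jump of
$\chi_f\bmod p^i$. In particular, such a sum has trivial character only
if $p^n$ divides all its coefficients.

Since $\tau$ inverts $\sigma$, the character of $f+\tau f$ is trivial.
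Hence $p^n\mid f_q$ for even $q$, and we discard these terms. For $q$ odd
and prime to $p$ and for $j\geq0$, set
$c_{qp^j}=p^j\varphi^j(qf_q/2)$. The three properties follow.
\end{proof}

In particular every $u_i$ is odd. We put $u_0=-1$ and
\[
 d_i=(u_i+1)/2\qquad\text{for }0\leq i\leq n,
\]
so that $d_i$ counts the odd positive integers $q\leq u_i$.

\subsection{The different criterion}

Let $R$ be a complete discrete valuation ring finite over $W(k)$, with
uniformizer $\pi$. Write $\cK_R$ for the completion of $\Frac R[[T]]$ at
the prime $(\pi)$. We identify its residue field with $k((x))$ by sending
$T$ to $x$. The next lemma is a case of the well-known different
criterion \cite[I.3.4]{GM}, and we include its proof.

\begin{lemma}\label{lem-different}
Assume that $R$ contains a primitive $p^n$-th root of unity $\zeta$. Let
$G$ be as in \eqref{eq-kummer}, where
$\lambda_1,\dots,\lambda_{d_n}\in\pi R$ and the integers
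$m_1,\dots,m_{d_n}$ satisfy
\begin{equation}\label{eq-exponents}
 p^l\mid m_j\quad\text{whenever }j>d_l .
\end{equation}
If $\cK_R(G^{1/p^n})/\cK_R$ is unramified with residue extension
isomorphic to $L/k((x))$, then the given action lifts over $R$.
\end{lemma}

\begin{proof}
Let $B$ be the integral closure of $R[[T]]$ in the extension of degree
$p^n$ defined by $Y^{p^n}=G$. Being normal of dimension two and finite
over the regular local ring $R[[T]]$, it is free over that ring. By
hypothesis $(B/\pi B)[1/x]=L$. So $B/\pi B$ is a $k[[x]]$-subalgebra of
$k[[z]]$, of finite colength $r$, say.

The group $\langle\sigma\rangle$ has $p^i-p^{i-1}$ characters of order
$p^i$, each of conductor $u_i+1=2d_i$. By the conductor--discriminant
formula \cite[Chapter~VI, \S3]{Serre}, the discriminant of $k[[z]]$ over
$k[[x]]$ has order
\[
 \delta=\sum_{i=1}^n(p^i-p^{i-1})\,2d_i .
\]
That of $B/\pi B$ has order $\delta+2r$. By Weierstrass preparation, the
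discriminant of $B$ over $R[[T]]$ therefore has $\delta+2r$ zeros in the
open unit disk, counted with multiplicity. Ramification in characteristic
zero is tame, so at a point where $G$ has order $m$ the multiplicity is
\[
 p^n-\gcd(p^n,m)=\sum_{1\leq i\leq n,\ p^i\nmid m}(p^i-p^{i-1}).
\]
By \eqref{eq-exponents}, at most $2d_i$ points have $p^i\nmid m$, whether
or not the $\pm\lambda_j$ are distinct. Hence $\delta+2r\leq\delta$. It
follows that $B/\pi B=k[[z]]$, and so $B=R[[Z]]$ for any lift $Z$ of $z$.

Since $G(-T)=G(T)^{-1}$, the maps $(T,Y)\mapsto(T,\zeta Y)$ and
$(T,Y)\mapsto(-T,Y^{-1})$ generate a group $H$ of $2p^n$ automorphisms of
$B$ over $R[[T^2]]$. It acts faithfully on $L$, because the elements
fixing $T$ form the Galois group of our unramified extension and the
others send $x$ to $-x$. Reduction is thus an isomorphism from $H$ onto
$\Gal(L/k((x^2)))=D_{p^n}$. Its inverse is the required lift.
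\end{proof}

\section{Linear recurrences in characteristic \texorpdfstring{$p$}{p}}
\label{sec-recurrences}

From now on a \emph{sequence} $y=(y_q)$ in a commutative ring is indexed
by the odd positive integers. Powers of sequences are taken term by term.
Define two linear operators by
\[
 (Sy)_q=y_{q+2}\qquad\text{and}\qquad(\Psi y)_q=y_{pq}.
\]
They satisfy $S\Psi=\Psi S^p$. For a monic polynomial $P$ of degree $d$,
let $\Sol(P)$ be the module of sequences killed by $P(S)$. The first $d$
terms of such a sequence are arbitrary and determine the others. The
sequence $(a^q)$ is killed by $S-a^2$.

In characteristic $p$, write $P^\varphi$ for the polynomial obtained by
raising the coefficients of $P$ to the $p$-th power. Then
\begin{equation}\label{eq-twist}
 P^\varphi(S)\,y^p=(P(S)y)^p
 \qquad\text{and}\qquad
 P^\varphi(S)\,\Psi y=\Psi P(S)^py .
\end{equation}
So if $y\in\Sol(P)$, both $y^p$ and $\Psi y$ lie in $\Sol(P^\varphi)$.

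Our first lemma recognizes power sums. It is Cartier's description of
logarithmic differentials, written in terms of sequences.

\begin{lemma}\label{lem-powersums}
Let $a_1,\dots,a_d$ lie in a field of characteristic $p$, and let
$h\in\Sol\bigl(\prod_j(S-a_j^2)\bigr)$ satisfy $\Psi h=h^p$. Then there
are integers $n_j$ with $h_q=\sum_jn_ja_j^q$ for all $q$.
\end{lemma}

\begin{proof}
Let $P$ be the monic polynomial of least degree with $P(S)h=0$. It
divides $\prod_j(S-a_j^2)$. If it had a multiple root $a$, it would
divide $P_1^p$, where $P_1=P/(S-a)$. Then \eqref{eq-twist} would give
$(P_1(S)h)^p=\Psi P_1(S)^ph=0$, contrary to minimality.

So $h$ is a sum of eigenvectors of $S$. That is,
$h_q=n_0\delta_{q,1}+\sum_jn_ja_j^q$ with coefficients in the field,
where $j$ runs over a set of indices for which the $a_j^2$ are distinct
and nonzero. Now
\[
 0=h_q^p-h_{pq}=n_0^p\,\delta_{q,1}+\sum_j(n_j^p-n_j)\,a_j^{pq}.
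\]
The sequences $(\delta_{q,1})$ and $(a_j^{pq})$ are eigenvectors of $S$
with distinct eigenvalues. Hence $n_0=0$ and $n_j\in\Fp$.
\end{proof}

The following dimension bound is the source of all the solutions that we
construct.

\begin{lemma}\label{lem-dimension}
Let $0\leq d'\leq d$. Let $w$ be a sequence in $k$ with $w_q=0$ for
$q>2d'-1$, and with $w_{2d'-1}\neq0$ if $d'>0$. Consider the pairs
$(Q,y)$ with $Q\in k[S]$ monic of degree $d-d'$ and
$y\in\Sol(S^{d'}Q)$. They form an affine space of dimension $2d-d'$, in
which the closed subset defined by $\Psi y=w$ has dimension at most
$d-d'$.
\end{lemma}

\begin{proof}
The coordinates are the nonleading coefficients of $Q$ and the first $d$
terms of $y$. Fix a polynomial $Q$ for which a solution $y$ exists, and
let $a_1^2,\dots,a_r^2$ be its distinct nonzero roots. The space
$\Psi(\Sol(S^{d'}Q))$ is stable under $S$, since $S\Psi=\Psi S^p$. It
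therefore contains $w,Sw,\dots,S^{d'-1}w$, which are independent and are
killed by $S^{d'}$. It also contains the $r$ sequences $(a_j^{pq})$,
which are eigenvectors of $S$ with distinct nonzero eigenvalues.

Thus $\Psi$ has rank at least $d'+r$ on $\Sol(S^{d'}Q)$, and the
solutions $y$ for this $Q$ form an affine space of dimension at most
$d-d'-r$. The polynomials $Q$ with exactly $r$ distinct nonzero roots
form a constructible set of dimension at most $r$. Adding the two bounds
proves the lemma.
\end{proof}

Let $\cO$ be the integral closure of $k[[t]]$ in an algebraic closure of
$k((t))$. It is a perfect valuation ring with residue field $k$. We
denote its maximal ideal by $\fm$.

\begin{lemma}\label{lem-lift}
Let $F_1,\dots,F_d\in\cO[X_1,\dots,X_N]$, and suppose that the common
zeros of their reductions in $k^N$ form a set of dimension at most $N-d$.
Then each of these zeros is the reduction of a common zero in $\cO^N$.
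\end{lemma}

\begin{proof}
We may assume that the given zero is the origin. The coefficients lie in
the valuation ring $k[[t']]$ of a finite extension of $k((t))$. Put
$B=k[[t',X_1,\dots,X_N]]/(F_1,\dots,F_d)$. Since $\dim B/t'B\leq N-d$, we
can divide $B$ by $N-d$ elements of its maximal ideal to obtain a ring
$B'$ with $B'/t'B'$ of finite length. Then $B'$ is finite over $k[[t']]$,
and $\dim B'\geq1$ by Krull's height theorem. Some quotient of $B'$ is
therefore a domain which contains $k[[t']]$ and is finite over it. This
domain embeds in $\cO$ over $k[[t']]$ by a local homomorphism, and the
images of the $X_i$ give the zero.
\end{proof}

\section{Choosing the branch points}\label{sec-points}

Let $A=W(\cO)$. This ring contains $W(k)$, and we use a bar for both
reduction maps $A\to W(k)$ and $\cO\to k$. Put
\[
 \mu=[1+t]-1
 \qquad\text{and}\qquad
 \xi=\sum_{j=0}^{p-1}[(1+t)^{j/p}].
\]
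Then
\begin{equation}\label{eq-mu}
 \mu=\xi\,\varphi^{-1}(\mu),\qquad \bar\xi=p,\qquad
 \mu\bmod p=t .
\end{equation}
In the Witt ring of a perfect domain, $p$ is a prime element and is not a
zero divisor. Consequently, for elements $\alpha,\beta$ of such a ring,
\begin{equation}\label{eq-prime}
 p^i\mid\alpha\beta\ \text{ and }\ p\nmid\beta
 \quad\Longrightarrow\quad p^i\mid\alpha .
\end{equation}

\begin{proposition}\label{prop-points}
Let $c=(c_q)$ be as in Lemma~\ref{lem-witt}, and let $0\leq i\leq n$.
There are $a_1,\dots,a_{d_i}\in\fm$, integers $m_1,\dots,m_{d_i}$
satisfying \eqref{eq-exponents}, and a sequence $b$ in $A$ with
$\bar b=c$, such that
\[
 \sum_{j=1}^{d_i}m_j[a_j]^q\equiv\mu\,b_q\pmod{p^iA}
 \qquad\text{for all odd }q\geq1 .
\]
\end{proposition}

\begin{proof}
For $i=0$ the sum is empty and we take $b=c$. Assume the assertion for
some $i<n$, and put $d'=d_i$ and $d=d_{i+1}$. Let $s$ be the sequence of
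power sums $s_q=\sum_{j\leq d'}m_j[a_j]^q$, and write
\begin{equation}\label{eq-error}
 s=\mu b+p^ie .
\end{equation}

We first make the error $e$ satisfy a recurrence. The sequence $s$ lies
in $\Sol(P)$ for $P=\prod_{j\leq d'}(S-[a_j]^2)$. Replace $b$ and $e$ by
the elements of $\Sol(P)$ having the same first $d'$ terms. Equation
\eqref{eq-error} still holds. Since $\bar P=S^{d'}$, we now have
$\bar b_q=c_q$ for $q\leq u_i$ and $\bar b_q=0$ for $q>u_i$. By
Lemma~\ref{lem-witt}(2), there is a sequence $\gamma$ in $W(k)$ with
\begin{equation}\label{eq-gamma}
 c=\bar b+p^i\gamma ,
\end{equation}
and $p\mid\gamma_q$ for $q>u_{i+1}$. For $q\geq u_i$,
Lemma~\ref{lem-witt}(1) gives $\gamma_{pq}=p^{1-i}\varphi(c_q)$. Hence
\begin{equation}\label{eq-support}
 p\mid\gamma_{pq}\ \text{ for }q>u_i,
 \qquad\text{and}\qquad
 p\nmid\gamma_{pu_i}\ \text{ if }i>0 .
\end{equation}

Next we compare $\Psi e$ with $\varphi e$. The power sums satisfy
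$\Psi s=\varphi s$. By \eqref{eq-mu} and \eqref{eq-error}, this says that
$p^i(\Psi e-\varphi e)=\mu\,(\varphi(\xi b)-\Psi b)$. By \eqref{eq-prime}
there is a sequence $w$ in $A$ with
\[
 \varphi(\xi b)-\Psi b=p^iw
 \qquad\text{and}\qquad
 \Psi e-\varphi e=\mu w .
\]
Reduce the first equation to $W(k)$ and substitute \eqref{eq-gamma}. As
$\Psi c=p\,\varphi c$, we find $\bar w=\Psi\gamma-p\,\varphi\gamma$.

We now work modulo $p$, keeping the same letters. Thus $e$, $w$ and $P$
have coefficients in $\cO$, the sequence $\gamma\in\Sol(S^d)$ has terms
in $k$, and
\begin{equation}\label{eq-w}
 e\in\Sol(P),\qquad \Psi e-e^p=tw,\qquad \bar w=\Psi\gamma .
\end{equation}
In particular $w\in\Sol(P^\varphi)$ by \eqref{eq-twist}. We look for a
monic $Q\in\cO[S]$ of degree $d-d'$ and a sequence $y\in\Sol(PQ)$ such
that
\begin{equation}\label{eq-cartier}
 \Psi y-t^{p-1}y^p=w .
\end{equation}
All three terms lie in $\Sol((PQ)^\varphi)$. So \eqref{eq-cartier} holds
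once it holds at the first $d$ indices, and the same is true over $k$. It
is thus a system of $d$ polynomial equations in $2d-d'$ unknowns, namely
the nonleading coefficients of $Q$ and the first $d$ terms of $y$.

Modulo $\fm$, the system reads $\Psi y=\bar w$ with $y\in\Sol(S^{d'}Q)$.
The pair $(S^{d-d'},\gamma)$ is a solution. By \eqref{eq-support} and
Lemma~\ref{lem-dimension}, the set of solutions has dimension at most
$d-d'$. Lemma~\ref{lem-lift} therefore gives a solution $(Q,y)$ of
\eqref{eq-cartier} over $\cO$ with $\bar Q=S^{d-d'}$ and $\bar y=\gamma$.

Factor $Q=\prod_{d'<j\leq d}(S-a_j^2)$ with $a_j\in\fm$. The sequence
$h=ty-e$ lies in $\Sol(PQ)$, and $\Psi h-h^p=tw-tw=0$ by \eqref{eq-w} and
\eqref{eq-cartier}. Lemma~\ref{lem-powersums} provides integers $n_j$
with
\[
 e_q+\sum_{j=1}^dn_ja_j^q=ty_q\qquad\text{for all }q .
\]

Finally we return to $A$. Put $\tilde y_q=\gamma_q+[y_q-\bar y_q]$, with
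$\gamma_q\in W(k)$ as in \eqref{eq-gamma}. This element reduces to $y_q$
modulo $p$ and to $\gamma_q$ in $W(k)$. Setting $m_j=0$ for $d'<j\leq d$,
we obtain from \eqref{eq-error} that
\[
 \sum_{j=1}^d(m_j+p^in_j)[a_j]^q
 \equiv\mu\,(b_q+p^i\tilde y_q)\pmod{p^{i+1}A}.
\]
The sequence $b+p^i\tilde y$ reduces to $c$ by \eqref{eq-gamma}, and the
exponents $m_j+p^in_j$ satisfy \eqref{eq-exponents}. This completes the
induction.
\end{proof}

As an illustration, let $p=5$, $n=1$ and $u_1=3$, with $c_1=0$ and
$c_3=1$. Then \eqref{eq-cartier} is solved by $Q=S^2-t^{4/3}$, $y_1=0$
and $y_3=1$. The points are $t^{1/3}$ and $2t^{1/3}$, with exponents $3$
and $1$. The power sum $(3+2^q)t^{q/3}$ vanishes for $q=1$, equals $t$
for $q=3$, and lies in $t\fm$ for $q\geq5$.

\section{Reduction of a Kummer equation}\label{sec-kummer}

Let $\cK=\cK_{W(k)}$, and let $\Omega$ be the completion of an algebraic
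closure $\overline\cK$, with valuation normalized by $v(p)=1$. Its
residue field $\kappa$ is an algebraic closure of $k((x))$. Through the
action on $\kappa$, we regard each $\chi_f$ as an unramified character of
$\Gal(\overline\cK/\cK)$. Let $\overline K\subset\overline\cK$ be the
algebraic closure of $\Frac W(k)$, and let $C$ be its closure in
$\Omega$. The group
\[
 \Gamma=\Gal(\overline\cK/\overline K\cK)
\]
acts on $\Omega$ by isometries which fix $C$ and $T$.

We recall what is needed about tilting; see \cite[\S1.2]{Fontaine} and
\cite[Lemma~3.4 and Theorem~3.7]{Scholze}. Let $\cO_\Omega^\flat$ be the
set of systems $a=(a^{(0)},a^{(1)},\dots)$ in the valuation ring
$\cO_\Omega$ with $(a^{(j+1)})^p=a^{(j)}$, and write $a^\sharp=a^{(0)}$.
This set is the valuation ring of a complete algebraically closed field
of characteristic $p$, with termwise multiplication and valuation
$v(a)=v(a^\sharp)$. Reducing $a^\sharp$ identifies its residue field with
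$\kappa$. On $A_\Omega=W(\cO_\Omega^\flat)$ there is a ring homomorphism
\[
 \theta\colon A_\Omega\longrightarrow\cO_\Omega,\qquad
 \sum_jp^j[a_j]\longmapsto\sum_jp^ja_j^\sharp .
\]
These constructions commute with $\Gamma$ and apply equally to $C$. If
$\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ is a system of primitive roots
of unity, then $v(\epsilon-1)=p/(p-1)$.

Embed $k[[t]]$ in $\cO_C^\flat$ by using Teichm\"uller representatives on
$k$ and sending $t$ to $\epsilon-1$. Extend this to an embedding of
$\cO$. Then $A$ is a subring of $A_\Omega$ fixed by $\Gamma$, and the bar
map extends to the reduction $A_\Omega\to W(\kappa)$. The elements $\mu$
and $\xi$ become the ones familiar from $p$-adic Hodge theory
\cite[\S3]{BMS}. From the definition of $\xi$ we get
\begin{equation}\label{eq-xi}
 \theta(\xi)=0
 \qquad\text{and}\qquad
 \theta(\varphi^i\xi)=p\quad\text{for }i\geq1 .
\end{equation}

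We shall use the two ideals
\[
 I=\bigcup_{v(a)>0}[a]A_\Omega
 \qquad\text{and}\qquad
 J=\{\alpha\in A_\Omega\mid
      \theta(\varphi^i\alpha)=0\text{ for all }i\geq0\}.
\]
Both are stable under $\varphi$ and $\Gamma$. Each of them contains
$\alpha$ whenever it contains $p\alpha$; for $I$ this follows from
\eqref{eq-prime}. For $\alpha\in A_\Omega$, define
\[
 \Delta\alpha=\xi\alpha-\varphi\alpha
 \qquad\text{and}\qquad
 E(\alpha,X)=\exp\Bigl(\sum_{i\geq0}
        \theta(\varphi^i\alpha)\frac{X^{p^i}}{p^i}\Bigr)\in\Omega[[X]].
\]
The map $\Delta$ is $\Z_p$-linear, commutes with $\Gamma$, and preserves
$I$ and $J$.

\begin{lemma}\label{lem-exp}
The series $E(\alpha,X)$ has coefficients in $\cO_\Omega$, and
$E([a]\alpha,X)=E(\alpha,a^\sharp X)$. The rule $E(\alpha)=E(\alpha,1)$
defines a $\Gamma$-equivariant homomorphism $I\to\cO_\Omega^\times$ which
is trivial on $I\cap J$ and on $\Delta I$. If $v(a)>0$, then
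\begin{equation}\label{eq-product}
 \frac{1+a^\sharp}{1-a^\sharp}
 =\prod_{q\text{ odd},\ p\nmid q}E\Bigl(\frac2q[a]^q\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $E([a]\alpha,X)$ is immediate, as is the fact that
$E(\,\cdot\,,X)$ turns sums into products. For
$\alpha=\sum_jp^j[a_j]$ we obtain
$E(\alpha,X)=\prod_jE(1,a_j^\sharp X)^{p^j}$, the product converging in
each coefficient. Since $E(1,X)$ is the Artin--Hasse series, which lies
in $\Z_p[[X]]$, the coefficients are integral. It follows that
$E([a]\alpha,X)$ converges at $X=1$ when $v(a)>0$.

Equivariance and triviality on $I\cap J$ are clear. By \eqref{eq-xi} we
have $E(\xi\alpha,X)=E(\varphi\alpha,X^p)$, so $E(\Delta\alpha)=1$ for
$\alpha\in I$. Lastly,
\[
 \prod_{q\text{ odd},\ p\nmid q}E(2/q,X^q)
 =\exp\Bigl(2\sum_{l\text{ odd}}\frac{X^l}{l}\Bigr)=\frac{1+X}{1-X}.
\]
The factor of index $q$ lies in $1+X^q\cO_\Omega[[X]]$, so we may
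substitute $X=a^\sharp$.
\end{proof}

\begin{proposition}\label{prop-reduction}
There is a primitive $p^n$-th root of unity $\zeta$ with the following
property. Let $\alpha\in I$ and $\beta\in A_\Omega$ be fixed by $\Gamma$
modulo $J$, and suppose that
\[
 \alpha\equiv\mu\beta\pmod{p^n}
 \qquad\text{and}\qquad
 \bar\beta\in W(k((x))).
\]
Then $E(\alpha)$ has a $p^n$-th root $Y\in\Omega$ such that
$gY=\zeta^{\chi_{\bar\beta}(g)}Y$ for all $g\in\Gamma$.
\end{proposition}

\begin{proof}
We begin by replacing $\varphi^{-1}(\mu)$ by an element of $I$. In
$W(\Z[t])$, the vector $[1+t]-1$ has coordinates $\mu_j\in t\Z[t]$ and
ghost components $(1+t)^{p^j}-1$. Comparing them modulo $t^2$ gives
$\mu_j\equiv t\pmod{t^2}$. Hence $\varphi^{-1}(\mu)=\sum_jp^j[t_j]$,
where $t_j=\mu_j^{1/p^{j+1}}$ has valuation $1/((p-1)p^j)$. Put
$\nu=\sum_{j<n}p^j[t_j]\in A\cap I$. By \eqref{eq-mu},
\begin{equation}\label{eq-key}
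 \Delta(\nu\eta)\equiv\mu\,(\eta-\varphi\eta)\pmod{p^n}
 \qquad\text{for all }\eta\in A_\Omega .
\end{equation}

Taking $\eta=1$, we get $\Delta\nu=p^n\ell$ with $\ell\in I$. Set
$\zeta=E(\ell)$. For $m\in\Z_p$ we have
$E(p^nm\ell)=E(\Delta(m\nu))=1$. Thus $\zeta^{p^n}=1$ and
$E(m\ell)=\zeta^m$. To see that $\zeta$ is primitive, put $a=t_{n-1}$ and
write $\nu=[a]\nu'$, so that $\bar\nu'=p^{n-1}$. Then
\[
 p^n\ell=[a]\bigl(\xi\nu'-[a]^{p-1}\varphi\nu'\bigr),
\]
and the second factor reduces to $p^n$ in $W(k)$. By \eqref{eq-prime},
$\ell=[a]\ell'$ with $\bar\ell'=1$. So $\theta(\ell')$ is a unit, and
$\zeta=E(\ell',a^\sharp)\equiv1+\theta(\ell')a^\sharp$ modulo
$(a^\sharp)^2$. Therefore $v(\zeta-1)=1/((p-1)p^{n-1})$, which means that
$\zeta$ has order $p^n$.

Now choose $\eta\in A_\Omega$ with $\varphi\eta-\eta=\beta$. This is
possible because Artin--Schreier equations are solvable in
$\cO_\Omega^\flat$ and $A_\Omega$ is $p$-adically complete. By
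\eqref{eq-key},
\[
 \alpha+\Delta(\nu\eta)=p^n\rho\qquad\text{for some }\rho\in I .
\]
Then $Y=E(\rho)$ satisfies $Y^{p^n}=E(\alpha)$.

Let $g\in\Gamma$. The element $m=g\bar\eta-\bar\eta$ of $W(\kappa)$ is
fixed by $\varphi$. So it lies in $\Z_p$, and its class modulo $p^n$ is
$\chi_{\bar\beta}(g)$ by definition. We claim that $h=g\eta-\eta-m$
belongs to $J$. Since $\varphi h-h=g\beta-\beta\in J$, the value
$\theta(\varphi^ih)$ does not depend on $i$. Since $\bar h=0$, we have
$h=\sum_jp^j[h_j]$ with all $v(h_j)>0$, so that
$\theta(\varphi^ih)=\sum_jp^j(h_j^\sharp)^{p^i}$ tends to zero as $i$
grows. This proves the claim. It follows that
\[
 p^n(g\rho-\rho)=(g\alpha-\alpha)+\Delta(\nu(m+h))
 \equiv p^nm\ell\pmod J .
\]
Hence $g\rho-\rho-m\ell\in I\cap J$, and $gY=E(m\ell)Y=\zeta^mY$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
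Take $c$ and $f$ from Lemma~\ref{lem-witt}, and take $a_j$, $m_j$ and $b$
from Proposition~\ref{prop-points} with $i=n$. Choose
$U\in\cO_\Omega^\flat$ with $U^\sharp=T^{-1}$. Its residue is $x^{-1}$.
Since $\theta(\varphi^i[U])=T^{-p^i}$, the element $[U]$ is fixed by
$\Gamma$ modulo $J$. For an integer $N$, put
\[
 \alpha=\sum_q\frac2q\sum_jm_j[a_jU]^q
 \qquad\text{and}\qquad
 \beta=\sum_q\frac2q\,b_q[U]^q ,
\]
where $q$ runs over the odd positive integers up to $N$ which are prime
to $p$. Then $\alpha\in I$, both elements are fixed by $\Gamma$ modulo
$J$, and $\alpha\equiv\mu\beta\pmod{p^n}$. For large $N$ we have
$\bar\beta=f$, so Proposition~\ref{prop-reduction} applies with the
character $\chi_f$. By \eqref{eq-product},
\[
 \lim_{N\to\infty}E(\alpha)
 =\prod_j\left(\frac{T+a_j^\sharp}{T-a_j^\sharp}\right)^{m_j}.
\]

Each $a_j^\sharp$ is an element of $C$ of positive valuation. Choose
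$\lambda_j\in\overline K$ of positive valuation close to $a_j^\sharp$,
and define $G$ by \eqref{eq-kummer}. If the approximations are close
enough and $N$ is large enough, then $v(G/E(\alpha)-1)>n+1$. The quotient
$G/E(\alpha)$ is fixed by $\Gamma$, and the binomial series gives it a
$p^n$-th root which is also fixed by $\Gamma$. Hence $G$ has a $p^n$-th
root $Y\in\overline\cK$ with
\begin{equation}\label{eq-character}
 gY=\zeta^{\chi_f(g)}Y
\end{equation}
for all $g\in\Gamma$.

The elements of $\Gal(\overline\cK/\cK)$ satisfying \eqref{eq-character}
form an open set. The group $\Gamma$ is the intersection of the compact
groups $\Gal(\overline\cK/\cK_R)$, as $R$ runs over the valuation rings
of the finite extensions of $\Frac W(k)$ in $\overline K$. So
\eqref{eq-character} holds on $\Gal(\overline\cK/\cK_R)$ for some $R$,
which we may take to contain $\zeta$ and all the $\lambda_j$. Then
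$\cK_R(Y)$ is the extension of $\cK_R$ cut out by $\chi_f$. It is
therefore unramified, with residue field $L$. As the exponents satisfy
\eqref{eq-exponents}, Lemma~\ref{lem-different} shows that the given
action lifts over $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrashkin}
V.~Abrashkin, \emph{The field of norms functor and the
Br\"uckner--Vostokov formula}, Math. Ann. \textbf{308} (1997).

\bibitem{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge
theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem{BW}
I.~Bouw and S.~Wewers, \emph{The local lifting problem for dihedral
groups}, Duke Math. J. \textbf{134} (2006).

\bibitem{BWZ}
I.~Bouw, S.~Wewers and L.~Zapponi, \emph{Deformation data, Belyi maps,
and the local lifting problem}, Trans. Amer. Math. Soc. \textbf{361}
(2009).

\bibitem{CGH}
T.~Chinburg, R.~Guralnick and D.~Harbater, \emph{Oort groups and lifting
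problems}, Compos. Math. \textbf{144} (2008).

\bibitem{DDKOT}
H.~Dang, S.~Das, K.~Karagiannis, A.~Obus and V.~Thatte, \emph{Local Oort
groups and the isolated differential data criterion}, J. Th\'eor. Nombres
Bordeaux \textbf{34} (2022).

\bibitem{DN}
H.~Dang and K.-H.~Nguyen-Dang, \emph{Kummer--Artin--Schreier--Witt
theory}, arXiv:2410.21224.

\bibitem{Fontaine}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque
\textbf{223} (1994).

\bibitem{Garuti}
M.~Garuti, \emph{Linear systems attached to cyclic inertia}, Proc.
Sympos. Pure Math. \textbf{70}, Amer. Math. Soc., 2002.

\bibitem{GM}
B.~Green and M.~Matignon, \emph{Liftings of Galois covers of smooth
curves}, Compos. Math. \textbf{113} (1998).

\bibitem{Hasse}
H.~Hasse, \emph{Die Gruppe der $p^n$-prim\"aren Zahlen f\"ur einen
Primteiler $\mathfrak p$ von $p$}, J. Reine Angew. Math. \textbf{176}
(1937).

\bibitem{Hayashi}
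T.~Hayashi, \emph{The strong Oort conjecture in odd characteristic},
arXiv:2612.26207.

\bibitem{KR}
J.~Kalita and A.~Ray, \emph{The local lifting conjecture for dihedral
groups of order $2p^n$}, arXiv:2611.29297, version dated November~22,
2026. The record is also listed under the title \emph{The refined local
lifting conjecture for metacyclic groups}; our comparisons concern the
dated version only.

\bibitem{KW}
M.~Kosters and D.~Wan, \emph{Genus growth in $\Z_p$-towers of function
fields}, arXiv:1703.05420.

\bibitem{ObusSurvey}
A.~Obus, \emph{The (local) lifting problem for curves}, Adv. Stud. Pure
Math. \textbf{63}, Math. Soc. Japan, 2012.

\bibitem{Obus}
A.~Obus, \emph{A generalization of the Oort conjecture}, Comment. Math.
Helv. \textbf{92} (2017).

\bibitem{OW}
A.~Obus and S.~Wewers, \emph{Cyclic extensions and the local lifting
problem}, Ann. of Math. \textbf{180} (2014).

\bibitem{Pop}
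F.~Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of
Math. \textbf{180} (2014).

\bibitem{Scholze}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116}
(2012).

\bibitem{Serre}
J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67},
Springer, 1979.

\end{thebibliography}
\end{document}
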